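\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Qn}{\mathcal{Q}_n}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zn}{\mathbf{Z}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Intermediate subalgebras and symmetry of\\ the $n$-adic ring $C^*$-algebras}
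\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-adic ring $C^*$-algebra $\Qn$ is obtained from the Cuntz algebra $\On$ by adjoining one unitary. For every $n\ge2$, we show that the lattice of $C^*$-algebras between $\On$ and $\Qn$ is the lattice of open subsets of the circle. In particular, $\mathcal O_2$ is not maximal in $\mathcal Q_2$, contrary to a theorem stated by Oyetunbi and Yang. All the intermediate algebras are Kirchberg algebras satisfying the UCT, and two of them are isomorphic exactly when the corresponding open sets are homeomorphic. The same lattice describes the inclusions of crossed products and of fixed-point algebras under the flip-flop. The main tool is a distance formula for diagonal bimodules in the $C^*$-algebra of an amenable \'etale groupoid with arbitrary isotropy.
\end{abstract}

\section{Introduction}

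A basic problem about an inclusion of $C^*$-algebras is to list the algebras lying in between. In many cases the answer is a Galois correspondence: with subgroups for outer actions on simple $C^*$-algebras \cite{CS19,Izu02}, with intermediate extensions for suitable dynamical systems \cite{Suz20}, and with open subgroupoids for nuclear $C^*$-diagonals \cite{BEFPR21}. The last correspondence can fail for groupoids with isotropy, as an example in \cite[Section 5]{BEFPR21} shows.

The $2$-adic ring $C^*$-algebra $\mathcal Q_2$ \cite{LL12} is generated by a unitary $u$ and an isometry $s$, and contains the Cuntz algebra $\mathcal O_2=C^*(s,us)$. Aiello, Conti and Rossi proved that this inclusion has no conditional expectation \cite{ACR18} and is not regular \cite{ACR20}. Bassi and Conti proved that it is rigid and $C^*$-irreducible \cite{BC25}. The existence of a proper intermediate $C^*$-algebra is \cite[Question 9.1]{ACR21}. The main theorem of Oyetunbi and Yang \cite[Theorem 3.7]{OY25} asserts that there is none. They expect the same for the inclusions $\On\subset\Qn$, and they apply the assertion to endomorphisms of $\mathcal Q_2$ in \cite{OY26}.

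The assertion is incorrect. For $z\in\T$, represent $\Qn$ on $\ell^2(\Z)$ by
\[
\pi_z(u)e_k=e_{k+1},\qquad \pi_z(s)e_k=z\,e_{nk},
\]
and let $P$ be the projection onto $\ell^2(\N)$, where $\N=\{0,1,\dots\}$. Then $P$ commutes with $\pi_z(\On)$, while in terms of matrix units
\begin{equation}\label{E:comm}
[P,\pi_z(u)]=e_{0,-1},\qquad [P,\pi_z((1-s)u)]=(1-z)\,e_{0,-1}.
\end{equation}
Taking $z\ne1$ shows that $(1-s)u\notin\On$. Taking $z=1$ shows that $u\notin C^*(\On,(1-s)u)$. Our first main result says that these commutators account for all intermediate algebras. For an open set $U\subset\T$, put
\begin{equation}\label{E:AU}
\A_U:=\{a\in\Qn:\ [P,\pi_z(a)]=0\text{ for all }z\in\T\setminus U\}.
\end{equation}

\begin{theo}[Theorem \ref{T:main} and Corollary \ref{C:max}]
For every $n\ge2$, the map $U\mapsto\A_U$ is a lattice isomorphism from the open subsets of $\T$ onto the $C^*$-algebras between $\On$ and $\Qn$. The maximal $C^*$-subalgebras of $\Qn$ containing $\On$ are the algebras $C^*(\On,(z-s)u)$, $z\in\T$. The only gauge-invariant intermediate algebras are $\On$ and $\Qn$.
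\end{theo}

We also identify each of these algebras up to isomorphism.

\begin{theo}[Theorem \ref{T:iso}]
Every $\A_U$ is a unital Kirchberg algebra satisfying the UCT. If $U\ne\T$ has $c\in\{0,1,\dots,\infty\}$ components, then
\[
K_0(\A_U)\cong\Z/(n-1)\Z\oplus\Z^{\oplus c},\qquad [1]=(1,0),\qquad K_1(\A_U)=0.
\]
Moreover, $\A_U\cong\A_V$ if and only if $U$ and $V$ are homeomorphic.
\end{theo}

Two statements that were deduced from maximality in \cite{OY25,OY26} remain true. They concern the normalizer of $\mathcal O_2$ and the extendable automorphisms, and we prove them for all $n$ in Corollaries \ref{C:singular} and \ref{C:endo}.

The flip-flop $\sigma$ of $\On$ extends to $\Qn$ by $\sigma(u)=u^*$. The following replaces the maximality statements \cite[Theorem 4.14 and Corollary 4.15]{OY25}.

\begin{theo}[Theorem \ref{T:sym} and Corollary \ref{C:sym}]
The maps $U\mapsto\A_U\rtimes_\sigma\Z_2$ and $U\mapsto\A_U^\sigma$ are lattice isomorphisms onto the intermediate $C^*$-algebras of $\On\rtimes_\sigma\Z_2\subset\Qn\rtimes_\sigma\Z_2$ and of $\On^\sigma\subset\Qn^\sigma$, respectively. For $n=2$ one has $\A_U^\sigma\cong\A_U\rtimes_\sigma\Z_2$, and these are isomorphic to $\A_U$ exactly when $U=\emptyset$ or $U=\T$.
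\end{theo}

These results rest on a general theorem about groupoids. In it, $p_F\in C^*(G)^{**}$ is the characteristic function of a finite set $F$ of units.

\begin{theo}[Theorem \ref{T:dist}]
Let $G$ be a second countable amenable Hausdorff \'etale groupoid, and let $M\subset C^*(G)$ be a closed $C_0(G^{(0)})$-bimodule. For every $a\in C^*(G)$,
\[
\dist(a,M)=\sup_F\,\dist(p_Fap_F,\,p_FMp_F),
\]
where $F$ runs over the finite subsets of orbits.
\end{theo}

Thus a bimodule is determined by its fibres over the cosets of the isotropy groups. For principal groupoids this is the spectral theorem for bimodules of Muhly and Solel \cite{MS89}; see \cite{BEFPR21,LQH25} for later work on bimodules determined by their supports. For ideals, isotropy fibres were studied by Christensen and Neshveyev \cite{CN24} and by Gonzales and Hume \cite{GH25}.

Our method is to write $\On\subset\Qn$ as $C^*(H)\subset C^*(G)$ with $G\setminus H$ discrete. The distance formula transfers the problem to the single orbit on which $G$ and $H$ differ. There the inclusion becomes, up to stabilization, $C(\T)\oplus C(\T)\subset M_2(C(\T))$, where $\T$ is the dual of the isotropy group. The computation of $K$-theory is modelled on Putnam's excision theorem \cite{Put21}; see \cite{DPS26} for orbit-breaking subalgebras of Deaconu--Renault groupoid algebras. The new algebras $\A_U$ do not come from subgroupoids of $G$, so the UCT needs an argument. We obtain it by proving excision as a $KK$-equivalence.

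\section{Preliminaries and notations}

This section fixes our notation and collects the facts about $\Qn$, groupoids and $K$-theory that we need.

\subsection{Some basics on $\Qn$}\label{SS:Qn}

\begin{defn}
For $n\ge2$, the \emph{$n$-adic ring $C^*$-algebra} $\Qn$ is the universal $C^*$-algebra on a unitary $u$ and an isometry $s$ subject to
\[
su=u^ns,\qquad \sum_{j=0}^{n-1}u^jss^*u^{-j}=1.
\]
\end{defn}

The algebra $\Qn$ is simple \cite{Hir02,Kat08}. The isometries $s_j:=u^js$, $0\le j<n$, generate the canonical copy of $\On$. (For $n=2$, our $s$ is called $s_2$ in \cite{OY25}.) The \emph{gauge action} is given by $\alpha_z(u)=u$, $\alpha_z(s)=zs$, and the \emph{flip-flop} by $\sigma(u)=u^*$, $\sigma(s_j)=s_{n-1-j}$. The representation $\pi_1$ is the canonical representation of \cite{LL12}, and $\pi_z=\pi_1\circ\alpha_z$.

We call $\N$ and $\Z\setminus\N$ the two \emph{sides} of $\Z$. Each map $k\mapsto nk+j$ with $0\le j<n$ preserves both sides, which is why $P$ commutes with $\pi_z(\On)$. We write $\zn$ for the $n$-adic integers, $\Z_2$ for the group of order two, and $\K$ for the compact operators.

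\subsection{Groupoids and their fibres}\label{SS:gpd}

Throughout, $G$ is a second countable, locally compact, Hausdorff, amenable \'etale groupoid with unit space $X$, range map $r$ and source map $d$. Put $A:=C^*(G)=C^*_r(G)$. Elements of $A$ are regarded as continuous functions on $G$. We use amenability in the following form \cite[Section 5.6]{BO08}: for every compact $L\subset G$ and $\eps>0$ there is a nonnegative $\xi\in C_c(G)$ with
\begin{equation}\label{E:amen}
\sum_{r(\eta)=x}\xi(\eta)^2\le1\quad(x\in X),\qquad
\sum_{r(\eta)=d(\gamma)}\xi(\gamma\eta)\xi(\eta)>1-\eps\quad(\gamma\in L).
\end{equation}

For a finite set $F\subset X$, let $p_F\in C_0(X)^{**}\subset A^{**}$ be its characteristic function, and let $p_x:=p_{\{x\}}$. The notation $e\searrow F$ means that $e$ runs through a sequence in $C_c(X)$ such that $0\le e\le1$, each $e$ equals $1$ near $F$, and the supports eventually lie in any given neighbourhood of $F$.

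\begin{lem}\label{L:fibre}
Let $F\subset X$ be finite.
\begin{enumerate}
\item If $a$ belongs to any $C^*$-algebra containing $C_0(X)$, then $\|eae\|\to\|p_Fap_F\|$ as $e\searrow F$.
\item If $B$ is a $C^*$-algebra with $C_0(X)\subset B\subset A$, then the norm closure $B_F$ of $p_FBp_F$ is a $C^*$-algebra, and $B_F\subset B_{F'}$ for finite $F'\supset F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $\|eae\|\ge\|p_Fap_F\|$. Choose contractive functionals $\psi_e$ with $\psi_e(eae)=\|eae\|$. Some weak$^*$ cluster point $\psi$ of the functionals $\psi_e(e\,\cdot\,e)$ satisfies $\psi(a)=\limsup\|eae\|$. For each fixed term $e'$ of the sequence we eventually have $e'e=e$, so $\psi(a)=\psi(e'ae')$. Since $e'\to p_F$ strongly in the bidual, $\psi(a)=\psi(p_Fap_F)\le\|p_Fap_F\|$.

(ii) If $b\in C_c(G)$, then $bp_F=p_{F''}bp_F$ for some finite $F''$, so $ebp_F=p_Fbp_F$ eventually. Hence $ebp_F\to p_Fbp_F$ in norm for all $b\in A$. For $a,b\in B$ we get $p_Fap_Fbp_F=\lim p_Faebp_F\in B_F$. Also $p_Fbp_F=p_{F'}ebep_{F'}$ eventually.
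\end{proof}

For $\gamma\in G$, put $\delta_\gamma:=fp_{d(\gamma)}=p_{r(\gamma)}f$, where $f\in C_c(G)$ is supported in a bisection and $f(\gamma)=1$. This does not depend on $f$, since $\|gp_x\|^2=(g^*g)(x)$ for $g$ supported in a bisection. The $\delta_\gamma$ multiply as the arrows of $G$ do, $\delta_\gamma^*=\delta_{\gamma^{-1}}$, and
\begin{equation}\label{E:delta}
fp_x=\sum_{d(\gamma)=x}f(\gamma)\delta_\gamma\qquad(f\in C_c(G),\ x\in X).
\end{equation}
For a countable set $Y\subset X$, give the reduction $G|_Y$ the discrete topology. Then
\[
\overline{\spn}\{\delta_\gamma:\gamma\in G|_Y\}\cong C^*(G|_Y).
\]
Indeed, the normal extensions of the regular representations of $A$ send $\delta_\gamma$ to translation by $\gamma$. So the norm of $A^{**}$ lies between the reduced and full norms of $G|_Y$, and these agree because the isotropy groups are amenable. In particular, $A_F\cong C^*(G|_F)$ is nuclear.

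\subsection{Relative $K$-theory and Paschke duality}\label{SS:K}

For an inclusion $B_0\subset B$, let $K_i(B_0;B)$ be the $K_i$-group of the mapping cone $\{f\in C_0((0,1],B):f(1)\in B_0\}$. There is a natural cyclic exact sequence
\begin{equation}\label{E:six}
\cdots\to K_i(B_0;B)\to K_i(B_0)\to K_i(B)\to K_{i+1}(B_0;B)\to\cdots.
\end{equation}
Let $I$ be an ideal of $B$. Forming cones preserves exactness, and the cone of an isomorphism is contractible. Hence
\begin{align}
K_*(B_0;B)&\cong K_*(B_0/I;B/I)&&\text{if }I\subset B_0,\label{E:exc1}\\
K_*(B_0;B)&\cong K_*(B_0\cap I;I)&&\text{if }B_0+I=B.\label{E:exc2}
\end{align}

Let $C$ be a separable unital nuclear $C^*$-algebra. Fix a faithful unital representation $\rho$ of $C$ on $\ell^2$ with $\rho(C)\cap\K=0$. For a separable unital $C^*$-algebra $B$, put
\[
\D(B):=\{x\in M(B\otimes\K):[x,1\otimes\rho(C)]\subset B\otimes\K\}.
\]
Paschke duality, in the form due to Valette \cite{Val83} (see also \cite{Tho01}), states that
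\begin{equation}\label{E:paschke}
K_i\big(\D(B)/(B\otimes\K)\big)\cong KK^{1-i}(C,B)\qquad(i=0,1).
\end{equation}
The isomorphism sends a projection or a unitary to the Kasparov cycle formed from a lift of it and $1\otimes\rho$. It is therefore natural for unital $^*$-homomorphisms in the variable $B$. If $B_0\subset B$ is a unital inclusion, then $\D(B_0)$ consists of the elements of $\D(B)$ whose matrix entries lie in $B_0$. In particular, $\D$ preserves intersections.

Finally, we use Tu's theorem that $C^*$-algebras of second countable amenable groupoids satisfy the UCT \cite{Tu99}. We also use the Kirchberg--Phillips theorem that unital Kirchberg algebras satisfying the UCT are classified by $(K_0,[1],K_1)$ \cite[Theorem 8.4.1]{Ror02}.

\section{The intermediate $C^*$-subalgebras of $\On\subset\Qn$}

The goal of this section is to show that the algebras $\A_U$ are distinct and exhaust the intermediate algebras. We first prove the distance formula, and then apply it to subgroupoids with discrete complement.

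\subsection{A distance formula for bimodules}

Let $\mathcal F$ be the collection of nonempty finite subsets of $X$ that lie in a single orbit. The next lemma adapts a cut-down technique familiar from property~A in coarse geometry (compare \cite{Sak14,SZ20}).

\begin{lem}\label{L:local}
For each $F\in\mathcal F$, let $e_F\in C_c(X)$ be equal to $1$ on an open set $V_F\supset F$. Let $\Omega\subset A$ be finite and $\eps>0$. Then there are $F_1,\dots,F_m\in\mathcal F$ and nonnegative $f_1,\dots,f_m\in C_c(X)$ such that
\[
\sum_jf_j^2\le1,\qquad f_je_{F_j}=f_j,\qquad \Big\|a-\sum_jf_jaf_j\Big\|\le\eps\quad(a\in\Omega).
\]
\end{lem}

\begin{proof}
The maps $a\mapsto\sum f_jaf_j$ are linear contractions. So we may assume that $\Omega$ consists of contractions in $C_c(G)$, each supported in a bisection. Let $L$ be the union of their supports, choose $\xi$ as in \eqref{E:amen}, and let $K$ be the support of $\xi$.

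For $x\in d(K)$, the set $F(x):=r(K\cap d^{-1}(x))$ belongs to $\mathcal F$, and
\[
W_x:=X\setminus d\big(K\setminus r^{-1}(V_{F(x)})\big)
\]
is an open neighbourhood of $x$. Cover $d(K)$ by $W_{x_1},\dots,W_{x_m}$, and choose nonnegative $\varphi_j\in C_c(W_{x_j})$ whose sum is $1$ on $d(K)$. Put $F_j:=F(x_j)$ and
\[
f_j(y):=\Big(\sum_{r(\eta)=y}\xi(\eta)^2\varphi_j(d(\eta))\Big)^{1/2}.
\]
Then $f_j\in C_c(X)$ vanishes outside $V_{F_j}$, and $\sum f_j^2\le1$. For $\gamma\in L$, the Cauchy--Schwarz inequality gives
\[
1\ge k(\gamma):=\sum_jf_j(r(\gamma))f_j(d(\gamma))
\ge\sum_j\sum_{r(\eta)=d(\gamma)}\xi(\gamma\eta)\xi(\eta)\varphi_j(d(\eta))>1-\eps.
\]
For $a\in\Omega$, the element $a-\sum f_jaf_j$ is the pointwise product $(1-k)a$. It is supported in a bisection, so its norm is its supremum norm, which is at most $\eps$.
\end{proof}

For such $f_j$, and elements $b_j$ of any $C^*$-algebra containing $C_0(X)$, we have
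\begin{equation}\label{E:max}
\Big\|\sum_jf_jb_jf_j\Big\|\le\max_j\|e_{F_j}b_je_{F_j}\|,
\end{equation}
because the row $(f_1,\dots,f_m)$ is a contraction.

\begin{theo}\label{T:dist}
Let $M\subset A$ be a closed $C_0(X)$-bimodule and $a\in A$. Then
\[
\dist(a,M)=\sup_{F\in\mathcal F}\dist(p_Fap_F,\,p_FMp_F).
\]
In particular, $a\in M$ if and only if $p_yap_x\in\overline{p_yMp_x}$ for all $x,y\in X$.
\end{theo}

\begin{proof}
The inequality $\ge$ is clear. Let $\lambda$ exceed the supremum. By Lemma \ref{L:fibre}(i), for each $F\in\mathcal F$ there are $m_F\in M$ and $e_F\in C_c(X)$, equal to $1$ near $F$, with $\|e_F(a-m_F)e_F\|<\lambda$. Apply Lemma \ref{L:local} to $\Omega=\{a\}$, and put $m:=\sum f_jm_{F_j}f_j\in M$. By \eqref{E:max},
\[
\|a-m\|\le\eps+\Big\|\sum_jf_j(a-m_{F_j})f_j\Big\|\le\eps+\lambda.
\]
This proves the formula. The last assertion follows because $p_yMp_x\subset p_FMp_F$ for $x,y\in F$.
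\end{proof}

\begin{rmk}
The proofs of Lemma \ref{L:local} and Theorem \ref{T:dist} apply word for word to twisted groupoid algebras. By \cite{Ren08,Tak14}, the theorem therefore holds for every Cartan subalgebra of a separable nuclear $C^*$-algebra.
\end{rmk}

\begin{cor}\label{C:nuclear}
Let $B$ be a $C^*$-algebra with $C_0(X)\subset B\subset A$. If $B_F$ is nuclear for all $F\in\mathcal F$, then $B$ is nuclear.
\end{cor}

\begin{proof}
Let $C$ be a unital $C^*$-algebra and let $w=\sum b_i\otimes c_i$ be a finite sum in $B\otimes_{\max}C$. The images of $B_F\subset B^{**}$ and of $C$ in $(B\otimes_{\max}C)^{**}$ commute. Since $B_F$ is nuclear and compression by $p_F$ is completely contractive,
\[
\|p_Fwp_F\|\le\Big\|\sum p_Fb_ip_F\otimes c_i\Big\|_{\min}\le\|w\|_{\min}.
\]
By Lemma \ref{L:fibre}(i), choose $e_F$ with $\|e_Fwe_F\|_{\max}<\|w\|_{\min}+\eps$. Lemma \ref{L:local} for $\Omega=\{b_i\}$ and \eqref{E:max} give $\|w\|_{\max}\le\|w\|_{\min}+\eps+\eps\sum\|c_i\|$. Now let $\eps\to0$.
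\end{proof}

\subsection{Subgroupoids with discrete complement}\label{SS:discrete}

In this subsection $X$ is compact without isolated points, and $H\supset X$ is an open subgroupoid of $G$ such that $G\setminus H$ is discrete. Thus every compact set meets $G\setminus H$ in a finite set.

The set $Y:=d(G\setminus H)$ is countable. It is also $G$-invariant: if $\gamma\notin H$ and $r(\eta)=d(\gamma)$, then $\eta\notin H$ or $\gamma\eta\notin H$. Inside $A^{**}$, put
\[
A_0:=C^*(H),\qquad J:=C^*(G|_Y),\qquad J_0:=C^*(H|_Y),\qquad E:=A+J.
\]
By \eqref{E:delta}, $AJ\subset J$, so $E$ is a $C^*$-algebra with ideal $J$. An element of $A\cap J$ is a continuous function on $G$ vanishing off a countable set, so $A\cap J=0$. The elements of the dense $^*$-subalgebra
\[
E_c:=C_c(G)+\spn\{\delta_\gamma:\gamma\in G|_Y\}
\]
are functions on $G$, multiplied by convolution. The projections $p_F$, for finite $F\subset Y$, lie in $J_0$ and form an approximate unit of $J$.

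Define a linear contraction into the Banach space $J/J_0$ by
\[
\partial:E\to J/J_0,\qquad \partial x:=\lim_{F\uparrow Y}\,(p_Fxp_F+J_0).
\]
The limit exists because, for $x\in E_c$, the net is eventually equal to $\sum_{\gamma\notin H}x(\gamma)\delta_\gamma+J_0$. The map $\partial$ is a $C(X)$-bimodule map and restricts to the quotient map on $J$. For finite $F\subset Y$ and $j\in J$, we have $eje\to p_Fjp_F$ in norm as $e\searrow F$. Therefore
\begin{equation}\label{E:cut}
\lim_{e\searrow F}\partial(exe)=p_F(\partial x)p_F=p_Fxp_F+J_0\qquad(x\in E).
\end{equation}
Put $R:=\ker\partial$. Then $R\cap J=J_0$, $R+J=E$ and $\dist(x,R)=\|\partial x\|$.

\begin{lem}\label{L:quot}
The space $R$ is a $C^*$-algebra containing $A_0$, and $\partial$ induces an isometry of $A/A_0$ onto $J/J_0$.
\end{lem}

\begin{proof}
The elements of $E_c$ that vanish off $H$ form a $^*$-algebra $R_c$ with $C_c(H)\subset R_c\subset R$. Let $x\in R$ and $x'\in E_c$ with $\|x-x'\|<\eps$. Then $\|\partial x'\|<\eps$, so some finitely supported $j\in J$ with $\|j\|<\eps$ agrees with $x'$ off $H$. As $x'-j\in R_c$, we conclude that $R$ is the closure of $R_c$.

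Let $a\in A$ and $F\in\mathcal F$. If $F\cap Y=\emptyset$, then $G|_F=H|_F$, so $p_Fap_F\in(A_0)_F$. Otherwise $F\subset Y$ and $(A_0)_F=p_FJ_0p_F$, so \eqref{E:cut} gives $\dist(p_Fap_F,(A_0)_F)\le\|\partial a\|$. By Theorem \ref{T:dist}, $\dist(a,A_0)\le\|\partial a\|$. The reverse inequality holds since $A_0\subset R$.

Each $\gamma\notin H$ is isolated in $G\setminus H$, so $\delta_\gamma+J_0\in\partial(A)$. The isometry thus has dense range, and is onto.
\end{proof}

\begin{theo}\label{T:corr}
The map
\[
N\mapsto B:=A\cap(R+N)=\{a\in A:\ p_yap_x\in N\text{ for all }x,y\in Y\}
\]
is a lattice isomorphism from the $C^*$-algebras between $J_0$ and $J$ onto the $C^*$-algebras between $A_0$ and $A$. Its inverse sends $B$ to the closure of $\bigcup_FB_F$, where $F$ runs over the finite subsets of $Y$.
\end{theo}

\begin{proof}
By Lemma \ref{L:quot}, the relation $\partial(B)=N/J_0$ is an order isomorphism between the closed subspaces $A_0\subset B\subset A$ and the closed subspaces $J_0\subset N\subset J$. Here $R+N=\partial^{-1}(N/J_0)$ is closed, and $B=A\cap(R+N)$. We show that $C^*$-algebras correspond to $C^*$-algebras.

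Suppose that $N$ is a $C^*$-algebra. Since $J_0$ is an ideal of $R$ and contains an approximate unit of $N$, we have $RN\subset N$. So $R+N$ is a $C^*$-algebra, and hence so is $B$. By \eqref{E:cut} and the definition of $\partial$, an element $a\in A$ lies in $B$ exactly when $p_Fap_F\in N$ for all finite $F\subset Y$.

Suppose that $B$ is a $C^*$-algebra. By Lemma \ref{L:fibre}(ii), $N':=\overline{\bigcup_FB_F}$ is a $C^*$-algebra, and it contains $J_0$. The definition of $\partial$ gives $\partial(B)\subset N'/J_0$. Since $\partial(B)$ is closed and $eBe\subset B$, \eqref{E:cut} gives the reverse inclusion. Hence $N=N'$.
\end{proof}

\subsection{The lattice of intermediate subalgebras}\label{SS:lattice}

Let $\Gamma$ be the solvable group of affine maps $t\mapsto n^kt+b$, with $k\in\Z$ and $b\in\Z[1/n]$. It acts on the $n$-adic numbers $\zn[1/n]$, in which $X:=\zn$ is compact and open. Let
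\[
G:=\{(g,x)\in\Gamma\times\zn:\ g(x)\in\zn\}
\]
be the reduction of the transformation groupoid. We recall why $C^*(G)=\Qn$.

The characteristic functions of the bisections $\{t+1\}\times\zn$ and $\{nt\}\times\zn$ satisfy the relations of $u$ and $s$. By simplicity, this embeds $\Qn$ in $C^*(G)$. For $k,l\in\N$, $0\le i<n^k$, $0\le j<n^l$ and $q\in\Z$, the element $(u^is^k)u^q(u^js^l)^*$ is the characteristic function of the bisection
\begin{equation}\label{E:bis}
j+n^ly\longmapsto i+n^k(y+q)\qquad(y\in\zn).
\end{equation}
These bisections form a basis of $G$. Indeed, given $(g,x)\in G$, take $l$ large and $j\equiv x\pmod{n^l}$. Then $g(j)\in\zn\cap\Z[1/n]=\Z$, so $g$ has the form \eqref{E:bis} near $x$. Hence $\Qn=C^*(G)$. The union $H$ of the bisections with $q=0$ is the Cuntz groupoid, and $\On=C^*(H)$.

\begin{lem}\label{L:complement}
The set $G\setminus H$ consists of the arrows whose source and range are integers on opposite sides. It is discrete, and $Y=\Z$.
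\end{lem}

\begin{proof}
The groupoid $H$ leaves both sides invariant, so no such arrow is in $H$. If $x\ne-1$, then $x\equiv j\pmod{n^l}$ for some $l$ and some $0\le j<n^l-1$, and so $(t+1,x)\in H$. Consequently $(t+q,y)\in H$ unless $y$ and $y+q$ are integers on opposite sides, which happens for $|q|$ values of $y$. Each arrow in \eqref{E:bis} is such a translation multiplied on both sides by arrows of $H$. The claims follow.
\end{proof}

We can now answer \cite[Question 9.1]{ACR21}.

\begin{theo}\label{T:main}
The map $U\mapsto\A_U$ is a lattice isomorphism from the open subsets of $\T$ onto the $C^*$-algebras between $\On$ and $\Qn$.
\end{theo}

\begin{proof}
For $x,y,k\in\Z$ there is exactly one arrow $\gamma$ from $x$ to $y$ with slope $n^k$. The assignment $\delta_\gamma\mapsto z^ke_{y,x}$ therefore identifies $J$ with $C(\T,\K(\ell^2(\Z)))$. By Lemma \ref{L:complement}, $J_0$ becomes the algebra of functions commuting with $P$. Moreover,
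\begin{equation}\label{E:coef}
(p_yap_x)(z)=\langle\pi_z(a)e_x,e_y\rangle\,e_{y,x}\qquad(a\in\Qn),
\end{equation}
as one checks on the characteristic functions of the bisections \eqref{E:bis}.

Let $J_0\subset N\subset J$ be a $C^*$-algebra. It is the closed span of its corners $p_yNp_x=I_{y,x}e_{y,x}$, where each $I_{y,x}$ is a closed ideal of $C(\T)$. If $x$ and $y$ are on the same side, then $I_{y,x}=C(\T)$. Multiplying by matrix units of $J_0$ and taking adjoints, we see that all the remaining ideals coincide, say with $C_0(U)$. Hence $N$ equals
\[
N_U:=J_0+C_0(U,\K).
\]
Conversely, the $N_U$ are distinct $C^*$-algebras, ordered as the sets $U$ are. By \eqref{E:coef}, Theorem \ref{T:corr} sends $N_U$ to $\A_U$.
\end{proof}

The line $\mathbb Ce_0$ reduces each $\pi_z(s)$. So $\hat b(z):=\langle\pi_z(b)e_0,e_0\rangle$ defines a $^*$-homomorphism $b\mapsto\hat b$ of $C^*(s)$ onto $C(\T)$, with $\hat s(z)=z$.

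\begin{cor}\label{C:max}
\leavevmode
\begin{enumerate}
\item If $b\in C^*(s)$ and $U=\{z:\hat b(z)\ne0\}$, then $\A_U=C^*(\On,bu)$.
\item The maximal $C^*$-subalgebras of $\Qn$ containing $\On$ are the algebras $\A_{\T\setminus\{z\}}=C^*(\On,(z-s)u)$, $z\in\T$. Their intersection is $\On$.
\item $\On$ is maximal among the proper gauge-invariant $C^*$-subalgebras of $\Qn$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $[P,\pi_z(bu)]=\hat b(z)e_{0,-1}$, we have $bu\in\A_V$ exactly when $U\subset V$. Together with Theorem \ref{T:main}, this gives (i) and (ii). For (iii), note that $\alpha_w(\A_U)=\A_{\bar wU}$.
\end{proof}

The next corollary uses the two invariant subspaces of $\On$ in the manner of \cite[Section 7]{ACR20}. Its case $n=2$, $U=\emptyset$ gives a valid proof of \cite[Corollary 3.8]{OY25}.

\begin{cor}\label{C:singular}
If a unitary $w\in\Qn$ satisfies $w\On w^*\subset\A_U$, then $w\in\A_U$. In particular, every inclusion $\A_U\subset\Qn$ is singular, and distinct intermediate algebras are never unitarily conjugate in $\Qn$.
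\end{cor}

\begin{proof}
The weak closure of $\pi_z(C(\zn))$ is $\ell^\infty(\Z)$, and each side is a single $H$-orbit. So $\pi_z(\On)'=\mathbb CP+\mathbb C(1-P)$. For $z\notin U$, the projection $P':=\pi_z(w)^*P\pi_z(w)$ lies in this commutant. By \eqref{E:comm}, $P$ commutes with $\pi_z(\Qn)$ modulo $\K$, so $P'-P$ is compact. Hence $P'=P$.
\end{proof}

\begin{rmk}
Let $\mathcal F_n\subset\mathcal B_n$ be the gauge fixed-point algebras of $\On\subset\Qn$. The proof of \cite[Theorem 3.7]{OY25} needs central sequences of $\mathcal F_2$ to be central in $\mathcal B_2$. For this it invokes \cite[Example 2.3]{OY25}, which concerns inclusions $C\otimes1\subset C\otimes D$. Although $\mathcal B_2$ is denoted there by $M_{2^\infty}(C(\T))$, the inclusion $\mathcal F_2\subset\mathcal B_2$ is not of that form, since its relative commutant is trivial.

The maximality of $\mathcal F_2$ in $\mathcal B_2$ \cite[Theorem 3.3]{OY25} is not affected. It follows for all $n$ from Theorem \ref{T:corr} applied to the arrows of slope $1$, for which $J=\K$ and $J_0=\K\cap\{P\}'$.
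\end{rmk}

\section{Isomorphism classes of the intermediate subalgebras}

In this section we show that the correspondence of Theorem \ref{T:corr} carries nuclearity, the UCT and relative $K$-theory from $N$ to $B$. We then classify the algebras $\A_U$.

\subsection{A Mayer--Vietoris argument}

In this subsection $E$ is an arbitrary unital $C^*$-algebra. A \emph{triple} $(E;C_1,C_2)$ consists of $E$ and two $C^*$-subalgebras containing its unit such that $C_1+C_2=E$. Neither subalgebra is assumed to be an ideal.

\begin{lem}\label{L:MV}
Suppose that a unital $^*$-homomorphism of triples induces isomorphisms on the $K$-theory of $E$, $C_1$ and $C_2$. Then it induces an isomorphism on the $K$-theory of $C_1\cap C_2$.
\end{lem}

\begin{proof}
We claim that the map of unitary groups
\[
\mu:\U(C_1)\times\U(C_2)\to\U(E),\qquad \mu(v_1,v_2)=v_1v_2^*,
\]
has a continuous section near $1$. By the Bartle--Graves theorem, there are continuous maps $\beta_i$ from the skew-adjoint part of $E$ to that of $C_i$ with $\beta_1(h)-\beta_2(h)=h$ and $\|\beta_i(h)\|\le\kappa\|h\|$, for a constant $\kappa$. For a unitary $w_0$ near $1$, put
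\[
w_{k+1}:=\exp(-\beta_1(\log w_k))\,w_k\,\exp(\beta_2(\log w_k)).
\]
The first-order terms cancel, so $\|w_{k+1}-1\|\le\kappa'\|w_k-1\|^2$ for a constant $\kappa'$. Hence the products $v_i:=\exp(\beta_i(\log w_0))\exp(\beta_i(\log w_1))\cdots$ converge uniformly for $w_0$ near $1$, and $w_0=v_1v_2^*$. This proves the claim.

The image of $\mu$ is the orbit of $1$ under the isometric action $w\mapsto v_1wv_2^*$. It therefore contains a ball of fixed radius about each of its points, and is open and closed. By the claim, $\mu$ is a principal $\U(C_1\cap C_2)$-bundle over its image.

The same holds for matrices of each size $m$. Take the direct limit of the long exact homotopy sequences, using $\varinjlim_m\pi_i(\U(M_m(\cdot)))=K_{i+1}(\cdot)$. For $i\ge2$ we obtain natural exact sequences
\begin{multline*}
K_{i+1}(C_1)\oplus K_{i+1}(C_2)\to K_{i+1}(E)\to K_i(C_1\cap C_2)\\
\to K_i(C_1)\oplus K_i(C_2)\to K_i(E).
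\end{multline*}
The five lemma and Bott periodicity finish the proof.
\end{proof}

\begin{lem}\label{L:dual}
Let $C_1,C_2$ be unital $C^*$-subalgebras of a separable unital $C^*$-algebra $E$. Suppose that there are completely positive contractions $T_k:E\to C_1$ with
\begin{equation}\label{E:split}
\dist(x-T_k(x),C_2)\to0\qquad(x\in E).
\end{equation}
Then $(E;C_1,C_2)$ and $(\D(E);\D(C_1),\D(C_2))$ are triples, for any $C$ and $\rho$ as in Subsection \ref{SS:K}.
\end{lem}

\begin{proof}
Every $x\in E$ can be written as $T_k(x)+x_2+x'$, with $x_2\in C_2$, $\|x'\|\le\|x\|/2$, and hence $\|x_2\|\le3\|x\|$. Iterating and summing gives $E=C_1+C_2$. In the same way, $E\otimes\K=C_1\otimes\K+C_2\otimes\K$.

Let $x\in\D(E)$. Choose a quasicentral approximate unit \cite{Arv77} of $E\otimes\K$ in the convex hull of the standard projections of $1\otimes\K$, and take square roots of its successive differences. After thinning out the approximate unit, this gives finite positive scalar matrices $g_k$ such that $\sum g_k^2=1$ strictly and
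\[
\sum_k\big(\|[g_k,x]\|+\|[g_k,c]\|+\|g_k[x,c]\|\big)<\infty
\]
for all $c$ in a countable dense subset of $1\otimes\rho(C)$. The finite matrices $x_k:=g_kxg_k$ then satisfy $x-\sum x_k\in E\otimes\K$ and $\sum\|[x_k,c]\|<\infty$.

Passing to a subsequence of $(T_k)$, we find $z_k\in C_2\otimes\K$ such that
\[
\|x_k-y_k-z_k\|<2^{-k},\qquad\text{where }y_k:=(T_k\otimes\mathrm{id})(x_k).
\]
We have $y_k=g_kb_kg_k$ with $b_k\in C_1\otimes\K$ and $\|b_k\|\le\|x\|$. So $y:=\sum y_k$ converges strictly. The series
\[
[y,c]=\sum_k(T_k\otimes\mathrm{id})([x_k,c])
\]
converges in norm, so $y\in\D(C_1)$. It follows that $z:=\sum z_k$ converges strictly, has entries in $C_2$, and satisfies $x-y-z\in E\otimes\K$. Thus $z\in\D(C_2)$, and the first paragraph takes care of $x-y-z$.
\end{proof}

\begin{prop}\label{P:KK}
In the situation of Lemma \ref{L:dual}, put $B:=C_1\cap C_2$ and
\[
Z:=\{f\in C([0,1],E):\ f(0)\in C_1,\ f(1)\in C_2\}.
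\]
If $B$ and $Z$ are nuclear, then the inclusion $\iota:B\to Z$ as constant functions is a $KK$-equivalence.
\end{prop}

\begin{proof}
Let $E':=C([0,1],E)$, $C_1':=\{f:f(0)\in C_1\}$ and $C_2':=\{f:f(1)\in C_2\}$. Then $C_1'\cap C_2'=Z$, and \eqref{E:split} holds with $(T_kf)(t)=tf(t)$. The inclusions $E\to E'$ and $C_i\to C_i'$ are homotopy equivalences. By Lemmas \ref{L:MV} and \ref{L:dual}, $\iota$ is an isomorphism on $K$-theory.

Fix a separable unital nuclear $C$, and consider a unital $^*$-homomorphism that is an isomorphism on $K$-theory. By \eqref{E:paschke} and the five lemma, it is an isomorphism on $K_*(\D(\cdot))$ if and only if it is one on $KK^*(C,\cdot)$. So Lemma \ref{L:MV} applies to the map
\[
(\D(E);\D(C_1),\D(C_2))\to(\D(E');\D(C_1'),\D(C_2')).
\]
It shows that $K_*(\D(B))\to K_*(\D(Z))$ is an isomorphism, and hence so is $\iota_*:KK(C,B)\to KK(C,Z)$. Surjectivity for $C=Z$ gives a right inverse of $\iota$ in $KK$. Injectivity for $C=B$ shows that it is also a left inverse.
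\end{proof}

\subsection{Excision and classification}

We return to the setting and notation of Subsection \ref{SS:discrete}. When $B$ comes from an open subgroupoid, isomorphisms of relative $K$-groups of the following kind are due to Putnam \cite{Put21}.

\begin{theo}\label{T:exc}
Let $B$ correspond to $N$ in Theorem \ref{T:corr}. If $N$ is nuclear and satisfies the UCT, then the same is true of $B$, and $K_*(A_0;B)\cong K_*(J_0;N)$.
\end{theo}

\begin{proof}
For $F\in\mathcal F$, we have $B_F=p_FNp_F$ if $F\subset Y$, and $B_F=A_F$ otherwise. So $B$ is nuclear by Corollary \ref{C:nuclear}.

Next we verify \eqref{E:split} for $E=A+J$, $C_1=A$ and $C_2=R+N$. Let $F\subset Y$ be finite. The map $a\mapsto ap_F$ is a $^*$-homomorphism from $A\cap\{p_F\}'$ to $A_F$. It is onto: for $\gamma\in G|_F$, a function $f$ with $f(\gamma)=1$ supported in a small enough bisection satisfies $fp_F=\delta_\gamma=p_Ff$. As $A_F$ is nuclear, the Choi--Effros theorem gives a completely positive contraction $L_F:A_F\to A$ with $p_FL_F(y)p_F=y$. Put
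\[
T_{F,e}(x):=e\,L_F(p_Fxp_F)\,e\qquad(x\in E).
\]
By \eqref{E:cut}, $\lim_{F\uparrow Y}\lim_{e\searrow F}\partial(T_{F,e}(x))=\partial x$. Since $E$ is separable, some sequence $(T_k)$ of these maps satisfies $\dist(x-T_k(x),R)=\|\partial(x-T_k(x))\|\to0$ for all $x$. This gives \eqref{E:split}.

Let $Z_N$ be the algebra $Z$ of Proposition \ref{P:KK} for this triple. There are extensions
\begin{gather*}
0\to J\to E\to A\to0,\qquad 0\to N\to R+N\to A\to0,\\
0\to C_0((0,1),E)\to Z_N\to A\oplus(R+N)\to0.
\end{gather*}
The algebras $A$, $J$ and $J_0$ are nuclear, and satisfy the UCT by Tu's theorem. Hence $Z_N$ is nuclear and satisfies the UCT. By Proposition \ref{P:KK}, $B\to Z_N$ is a $KK$-equivalence, so $B$ satisfies the UCT. Its restriction $A_0\to Z_{J_0}$ is a $KK$-equivalence for the same reason. Using \eqref{E:six}, \eqref{E:exc1} and \eqref{E:exc2} in turn, we get
\[
K_*(A_0;B)\cong K_*(Z_{J_0};Z_N)\cong K_*(R;R+N)\cong K_*(J_0;N).\qedhere
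\]
\end{proof}

\begin{theo}\label{T:iso}
Every $\A_U$ is a unital Kirchberg algebra satisfying the UCT. If $U\ne\T$ has $c$ components, then
\[
\big(K_0(\A_U),[1],K_1(\A_U)\big)\cong\big(\Z/(n-1)\Z\oplus\Z^{\oplus c},\,(1,0),\,0\big).
\]
Moreover, $\A_U\cong\A_V$ if and only if $U$ and $V$ are homeomorphic.
\end{theo}

\begin{proof}
The algebra $N_U$ is of type I, so $\A_U$ is nuclear and satisfies the UCT by Theorem \ref{T:exc}.

Let $a\in\A_U$ be positive and nonzero. A nontrivial element of $\Gamma$ has at most one fixed point, so the points with trivial isotropy are dense in $\zn$. Choose such a point $x$ with $\lambda:=a(x)>0$. Then $p_x(a-\lambda)p_x=0$. The characteristic functions of the basic neighbourhoods of $x$ are range projections of isometries $v=u^js^l\in\On$. By Lemma \ref{L:fibre}(i), $\|v^*av-\lambda\|<\lambda$ for one of these isometries, so $v^*av$ is invertible. Hence $\A_U$ is simple and purely infinite.

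Write $K^i(U):=K_i(C_0(U))$, and consider the ideal $I:=C_0(U,\K)$ of $N_U$. The inclusion $J_0\cap I\subset I$ induces the sum map $K^i(U)\oplus K^i(U)\to K^i(U)$. By \eqref{E:six} and \eqref{E:exc2}, $K_i(J_0;N_U)\cong K^i(U)$. Recall that $K_1(\On)=0$ and that $K_0(\On)=\Z/(n-1)\Z$ is generated by $[1]$. Theorem \ref{T:exc} now yields an exact sequence
\begin{equation}\label{E:KAU}
0\to K_1(\A_U)\to K^0(U)\to\Z/(n-1)\Z\to K_0(\A_U)\to K^1(U)\to0.
\end{equation}
If $U\ne\T$, then $U$ is a disjoint union of $c$ open arcs. So $K^0(U)=0$, and $K^1(U)=\Z^{\oplus c}$ is free. This gives the stated invariant. If $U=\T$, then \eqref{E:KAU} gives $K_1(\A_U)\cong\Z$. The last assertion follows from the Kirchberg--Phillips theorem.
\end{proof}

For $n=2$, the following was deduced from maximality in \cite[Section 4.2]{OY26}.

\begin{cor}\label{C:endo}
Let $\lambda$ be a unital endomorphism of $\Qn$ with $\lambda(\On)\subset\On$. Then $\lambda$ is an automorphism if and only if $\lambda(\On)=\On$.
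\end{cor}

\begin{proof}
By Theorem \ref{T:iso}, neither $\On$ nor $\Qn$ is isomorphic to any other intermediate algebra. If $\lambda(\On)=\On$, apply this to $\lambda(\Qn)\cong\Qn$. If $\lambda$ is an automorphism, apply it to $\lambda^{-1}(\On)\cong\On$.
\end{proof}

\section{A symmetry of $\Qn$ and its intermediate subalgebras}

We now treat the crossed products and the fixed-point algebras of the flip-flop. Let $W$ be the unitary of order two that implements $\sigma$ in $\Qn\rtimes_\sigma\Z_2$.

\begin{theo}\label{T:sym}
Every $\A_U$ is $\sigma$-invariant. The maps $U\mapsto\A_U\rtimes_\sigma\Z_2$ and $U\mapsto\A_U^\sigma$ are lattice isomorphisms from the open subsets of $\T$ onto the intermediate $C^*$-algebras of
\[
\On\rtimes_\sigma\Z_2\subset\Qn\rtimes_\sigma\Z_2\qquad\text{and}\qquad\On^\sigma\subset\Qn^\sigma,
\]
respectively. All of these are Kirchberg algebras satisfying the UCT.
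\end{theo}

\begin{proof}
The reflection $\tau(t)=-1-t$ preserves $\zn$ and exchanges the two sides of $\Z$. It conjugates $t+1$ to $t-1$, and $nt+j$ to $nt+n-1-j$, so it implements $\sigma$. Let $\tilde G=G\rtimes\langle\tau\rangle$ be the groupoid defined as in Subsection \ref{SS:lattice}, but with slopes $\pm n^k$, and let $\tilde H=H\rtimes\langle\tau\rangle$. Then $C^*(\tilde G)=\Qn\rtimes_\sigma\Z_2$ and $C^*(\tilde H)=\On\rtimes_\sigma\Z_2$. The complement $\tilde G\setminus\tilde H=(G\setminus H)\times\langle\tau\rangle$ is discrete, and again $Y=\Z$.

An arrow $\gamma$ between integers lies in $\tilde H$ exactly when it has positive slope and stays on one side, or has negative slope and changes sides. Put $\epsilon(\gamma)=0$ in these cases and $\epsilon(\gamma)=1$ otherwise. Then $\epsilon$ is a homomorphism to $\Z_2$. Let $\omega$ be the generator of $C^*(\Z_2)$. For $\gamma$ from $x$ to $y$ with slope $\pm n^k$, send $\delta_\gamma$ to $z^ke_{y,x}\otimes\omega^{\epsilon(\gamma)}$. This identifies
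\[
\tilde J=C(\T,\K)\otimes C^*(\Z_2),\qquad \tilde J_0=C(\T,\K)\otimes1.
\]
The coefficients of $\omega$ in an intermediate algebra form an ideal of $C(\T,\K)$. So the intermediate algebras are exactly
\[
\tilde N_U:=\tilde J_0+C_0(U,\K)\otimes\omega,\qquad U\subset\T\text{ open}.
\]

Let $a,b\in\Qn$. The coefficient of $e_{y,x}\otimes\omega$ in $p_y(a+bW)p_x$ is $\langle\pi_z(a)e_x,e_y\rangle$ if $x$ and $y$ are on opposite sides, and $\langle\pi_z(b)e_{\tau(x)},e_y\rangle$ otherwise. Hence Theorem \ref{T:corr} sends $\tilde N_U$ to $\A_U+\A_UW$. As this is an algebra, $\A_U$ is $\sigma$-invariant, and the first lattice isomorphism follows. These algebras are nuclear and satisfy the UCT by Theorem \ref{T:exc}. The proof of simplicity and pure infiniteness in Theorem \ref{T:iso} applies unchanged to $\tilde G$.

For a unital inclusion $B_0\subset B$ and a full projection $q$ of $B_0$, the map $D\mapsto qDq$ is an order isomorphism between the intermediate algebras of $B_0\subset B$ and those of $qB_0q\subset qBq$ (\cite[Lemma 4.5]{ER24}, \cite[Lemma 5.2]{Suz20}). As in \cite{OY25}, we apply this to $q=(1+W)/2$, which is full in the simple algebra $\On\rtimes_\sigma\Z_2$. Since $q(\A_U\rtimes_\sigma\Z_2)q=\A_U^\sigma q$ and $a\mapsto aq$ is injective on $\Qn^\sigma$, the remaining claims follow.
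\end{proof}

Choi and Latr\'emoli\`ere proved that $\mathcal O_2^\sigma\cong\mathcal O_2\rtimes_\sigma\Z_2\cong\mathcal O_2$ \cite{CL12}, and the analogue for $\mathcal Q_2$ is \cite[Theorem 4.7]{OY25}. No other intermediate algebra has this property.

\begin{cor}\label{C:sym}
Let $n=2$. Then $\A_U^\sigma\cong\A_U\rtimes_\sigma\Z_2$, and
\[
K_i(\A_U^\sigma)\cong K^i(U),\qquad K_i(\A_U)\cong K^{i+1}(U).
\]
Hence $\A_U^\sigma\cong\A_U$ if and only if $U=\emptyset$ or $U=\T$.
\end{cor}

\begin{proof}
The formula for $\A_U$ is \eqref{E:KAU}. Let $I=C_0(U,\K)$. The ideal $I\otimes C^*(\Z_2)\cong I\oplus I$ of $\tilde N_U$ meets $\tilde J_0$ in the diagonal copy of $I$. So $K_{i+1}(\tilde J_0;\tilde N_U)\cong K^i(U)$, by \eqref{E:six} and \eqref{E:exc2}. Since $K_*(\mathcal O_2\rtimes_\sigma\Z_2)=0$, Theorem \ref{T:exc} gives $K_i(\A_U\rtimes_\sigma\Z_2)\cong K^i(U)$. The full corner $\A_U^\sigma$ has the same $K$-groups.

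All three algebras contain $\mathcal O_2^\sigma\cong\mathcal O_2$ unitally, so their units have class zero. Finally, $K^0(U)\cong K^1(U)$ exactly when $U=\emptyset$ or $U=\T$. The Kirchberg--Phillips theorem completes the proof.
\end{proof}

We close with a comment on the scope of the method.

\begin{rmk}
Theorems \ref{T:corr} and \ref{T:exc} apply to the Cuntz subalgebra of the $C^*$-algebra of a self-similar group, provided that the groupoid of germs is Hausdorff and amenable and that each group element has only finitely many germs outside the Cuntz groupoid. When $G\setminus H$ is not discrete, Theorem \ref{T:dist} still shows that an intermediate algebra is determined by its fibres. We do not describe which families of fibres occur in that generality.
\end{rmk}

\end{document}
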